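\documentclass[a4paper,onecolumn,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ran}{\operatorname{ran}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{A Superpolynomial Quantum Query Advantage for Heterogeneous Brinkman Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum solvers for porous flow are usually compared with a chosen classical
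method, which leaves open whether another method would close the gap. We study
the mean kinetic energy of periodic Brinkman flow when the drag is read through
point queries. We first give a quantum algorithm that attains additive error
$\epsilon$ for the continuum problem with $\cO(\sqrt\kappa/\epsilon)$ queries,
where $\kappa$ is the drag contrast. The count is independent of dimension,
viscosity, and resolution, and it is optimal among bounds with this property.
We then prove a lower bound for every randomized classical algorithm. For
two-phase materials with $2^n$ voxels per axis, viscosity at most $8^{-n}$, and
$\epsilon\le2^{-7}\kappa^{-2}$, such an algorithm needs
$(n/\operatorname{polylog}(n/\epsilon))^{\Omega(\log\kappa+\log\log(1/\epsilon))}$
queries. This holds in two dimensions, for one scenario and one fixed forcing.
At fixed contrast it yields problems with quantum cost $\epsilon^{-1-o(1)}$ in
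queries and additional gates, and classical cost larger than every power of
$1/\epsilon$. The separation is unconditional in the query model. The hard
materials have very many length scales, and we claim no practical speedup.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The resistance of a porous material depends on how its phases are arranged as
well as on how much of each is present. Layers that lie across a flow obstruct
it more than the same layers placed along it, and a material can combine both
arrangements on many scales. The Brinkman model~\cite{brinkman} records this
structure in a drag field $\alpha(x)$. Given $M$ candidate materials with
velocities $u_0,\ldots,u_{M-1}$, we seek
\begin{equation}
 \bar\cE=\frac1M\sum_{s=0}^{M-1}\|u_s\|_{L^2}^2
 \label{eq:target}
\end{equation}
within an additive error $\epsilon$.

Savadatti and Franchetti~\cite{sf} recently gave a quantum algorithm for this
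quantity. They precondition the divergence-free system so that its condition
number is at most the contrast $\kappa=\alpha_{\max}/\alpha_{\min}$, and then
apply amplitude estimation. Their main theorem is a polynomial advantage over
classical solvers that process a whole grid. It assumes a discretization rate,
low-wavenumber forcing, efficient input circuits, and, in three or more
dimensions, a circuit for a transverse frame.

As they point out, the theorem gives no lower bound for other classical
methods. A method that returns one number need not visit every grid point. It
may sample the material, refine adaptively, or homogenize. The same question is
left open for heterogeneous diffusion by Childs and coauthors~\cite{childs}.
Our goal is to decide whether a large advantage survives when the classical
algorithm is arbitrary and both sides read the material through point queries.

We show that it does, in two steps. First, we estimate \eqref{eq:target} with
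\[
 \cO(\sqrt\kappa/\epsilon)
\]
quantum queries, in every dimension and for discontinuous drag
(\Cref{thm:upper}). The discretization error is proved, and the forcing and
frame assumptions are not needed. A matching quantum lower bound holds at small
viscosity (\Cref{thm:qlower}).

Second, we construct two-phase materials on $2^n$ voxels per axis for which
every classical algorithm needs
\[
 \left(\frac{n}{\operatorname{polylog}(n/\epsilon)}\right)^{\Omega(\log\kappa+\log\log(1/\epsilon))}
\]
queries (\Cref{thm:classical}). This is the main result. The materials are
layered on many scales, and the layering direction is encoded in the steps of
a long random walk. The flow responds to all the steps together, whereas a few
point values reveal almost nothing about them. Nesting the construction makes
the advantage superpolynomial, even at fixed contrast (\Cref{cor:separation}).
To our knowledge, no superpolynomial separation was previously known for a
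steady elliptic equation in fixed dimension with queried coefficients.

\Cref{sec:related} reviews earlier work, and \Cref{sec:prelim} fixes the model.
\Cref{sec:factor} factors the solution operator, and \Cref{sec:quantum} turns
the factorization into an algorithm. \Cref{sec:laminate} analyzes layered
materials, which \Cref{sec:classical} uses for the classical lower bound. Two
longer proofs are placed in the appendices.

\section{Related Work}
\label{sec:related}

Our argument connects quantum PDE solvers with query separations for trees and
with the theory of composites.

\subsection{Quantum Solvers for Heterogeneous Media}

Montanaro and Pallister~\cite{mp} found polynomial speedups for finite elements
when the mesh size is a power of the target error. Mesh-independent quantum
preconditioning was developed by Deiml and Peterseim~\cite{dp} and, with a
constant-coefficient reference medium, by Suresh~\cite{suresh}. Quantum methods
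have also been proposed for homogenization~\cite{loc,bdp}, neutron
diffusion~\cite{childs}, and steady Stokes flow~\cite{lax}. Where these works
claim a speedup, the comparison is with particular classical methods.

Bounds against all classical algorithms are known in query models.
Heinrich~\cite{heinrich} treats elliptic equations with a queried right-hand
side, and a quadratic separation for a Navier--Stokes observable appears
in~\cite{ns}. These separations are polynomial.

The closest work is~\cite{sf}, whose equation and observable we keep. In our
normalization, the polynomial degree proved in its appendix leads to
$\cO(\sqrt\kappa\,\epsilon^{-1}\log(\kappa/\epsilon))$ block-encoding calls.
Our upper bound therefore saves a logarithm and removes hypotheses. The larger
change is on the classical side.

\subsection{Query Separations for Trees}

Zhan, Kimmel, and Hassidim~\cite{zkh} obtained a superpolynomial speedup for
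depth-$n$ NAND trees with $k$ faults per path. Their classical bound is
$\Omega((\log(n/k))^k)$, proved by nesting a block that hides the parity of one
special level. Jeffery and Kimmel~\cite{jk} explained the quantum side through
effective resistance. Our idea of nesting a series--parallel block that hides a
parity of levels comes from these papers.

The block itself is different. A single special level can be located by binary
search, so we spread the information over all levels of one parity. Each
nesting then contributes a power of the depth instead of its logarithm. To
compose the blocks, we simulate an inner block until its two possible types
give conflicting answers. This method is due to Ben-David and
Kothari~\cite{bk} and to Gavinsky, Lee, Santha, and Sanyal~\cite{glss}. We prove
the case that we need.

\subsection{Composites and Transducers}

The factorization in \Cref{sec:factor} is the accelerated scheme of Eyre and
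Milton~\cite{em}, written for the Brinkman operator. The averaging rules for
laminates are classical~\cite{milton}. Approximating a martingale transform by
a Fourier multiplier on widely separated frequencies goes back to
Bourgain~\cite{bourgain}; see also~\cite{gms}. We give a quantitative version
that includes viscosity.

Transducers and their composition were introduced by Belovs, Jeffery, and
Yolcu~\cite{bjy}. They have been used for optimal-precision resistance
estimation~\cite{arz} and for linear systems~\cite{gjl}. We use them to sum the
Eyre--Milton series without truncation.

\section{Preliminaries}
\label{sec:prelim}

This section specifies the flow problem, the access to its data, and the
quantum results that we quote.

\subsection{Periodic Brinkman Flow}

Let $d\ge2$ and $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Norms of fields are
$L^2$ norms for the normalized measure. Scenario $s$ satisfies
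\[
 -\nu\Delta u_s+\alpha_su_s+\nabla p_s+\lambda_s=f_s,\qquad
 \nabla\cdot u_s=0,\qquad \int_{\mathbb T^d}u_s\,dx=0,
\]
where $\nu>0$ and the constant vector $\lambda_s$ enforces zero mean flow.
After dividing by $\alpha_{\min}$ and scaling the forcing, we assume
\[
 1\le\alpha_s(x)\le\kappa,\qquad \kappa\ge2,\qquad \|f_s\|\le1.
\]
Thus $\nu$ measures viscosity relative to drag, and small $\nu$ is the Darcy
regime.

Let $P$ be the orthogonal projector onto mean-zero, divergence-free fields. Its
Fourier symbol is $P(k)=I-kk^T/|k|^2$, with $P(0)=0$. The velocity is the unique
$u\in H^2\cap\Ran P$ with
\begin{equation}
 P(-\nu\Delta u+\alpha u)=Pf.
 \label{eq:pde}
\end{equation}
Existence follows from the Lax--Milgram theorem, as detailed in~\cite{sf}. We
write $u=S_\alpha f$. Testing with $u$ gives $\|S_\alpha\|\le1$.

\subsection{Input Model}

Each $\alpha_s$ is constant on the voxels of a uniform grid with $2^n$ cells per
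axis. The drag values, $\kappa$, and $\nu$ are fixed-point numbers of at most
$b_{\rm in}$ bits, and $M$ is a power of two. A classical query returns
$\alpha_s(x)$ for a chosen scenario and voxel. A quantum query is
\[
 O_\alpha|s,x,z\rangle=|s,x,z\oplus\alpha_s(x)\rangle.
\]
Each $f_s$ is a trigonometric polynomial with wavenumbers
$|k|_\infty<2^{n-1}$. A unitary $O_f$, controlled by $s$, prepares its vector of
Fourier coefficients on the zero branch of a flag qubit. Controlled and inverse
calls are allowed. All our lower bounds take $M=1$, $\alpha\in\{1,\kappa\}$, and
the known forcing
\[
 f_\star(x)=\sqrt2\,\sin(x_2)\,e_1.
\]

The model also covers Lipschitz drag, including the finite Fourier sums
of~\cite{sf}. Indeed,
$S_\alpha-S_{\alpha'}=S_\alpha(\alpha'-\alpha)S_{\alpha'}$ has norm at most
$\|\alpha-\alpha'\|_\infty$. A field with Lipschitz constant $C\ge1$ can
therefore be sampled with $n=\cO(\log(Cd/\epsilon))$.

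\subsection{Quantum Tools}

\paragraph{Block encoding.}
A unitary $U$ block-encodes a contraction $X$ if $\langle0|U|0\rangle=X$, where
$|0\rangle$ is an ancilla state. Products and convex combinations of encoded
contractions can be encoded with one call to each factor or term~\cite{gslw}.

\paragraph{Amplitude estimation.}
Suppose a circuit $\cA$ sets a flag with probability $\mu$. Phase estimation
with $m$ Grover iterations returns $\mu$ within $\pi/m+\pi^2/m^2$, with
probability at least $8/\pi^2$~\cite[Theorem~12]{bhmt}.

\paragraph{Approximate counting.}
Let $t_0<t_1\le\Lambda/2$. Deciding with probability $2/3$ whether a
$\Lambda$-bit string has weight $t_0$ or $t_1$ takes
$\Omega(\sqrt{t_0(\Lambda-t_0)}/(t_1-t_0))$ quantum queries~\cite{nw}.

\section{Factoring the Solution Operator}
\label{sec:factor}

We write the solution operator as a product of contractions. The statement is
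abstract because we apply it to the continuum, to a grid, and to a tree.

\subsection{The Cayley Form}

Set
\[
 \alpha_0=\sqrt\kappa,\qquad \rho=\frac{\alpha_0-1}{\alpha_0+1},\qquad
 \Gamma_\nu(k)=\frac{\alpha_0}{\nu|k|^2+\alpha_0}P(k).
\]
Moving $(\alpha-\alpha_0)u$ to the right side of \eqref{eq:pde} gives
$\alpha_0u=\Gamma_\nu(f-(\alpha-\alpha_0)u)$. Call a pair $(\Gamma,a)$ of
self-adjoint operators on a Hilbert space \emph{admissible} if
$0\preceq\Gamma\preceq I$ and $I\preceq a\preceq\kappa I$. For such a pair define
\[
 Z=(a-\alpha_0)(a+\alpha_0)^{-1},\qquad X=(I-2\Gamma)Z/\rho,\qquad
 E=(1+\alpha_0)(a+\alpha_0)^{-1}.
\]

\begin{proposition}[Eyre--Milton factorization]
\label{prop:cayley}
For an admissible pair, the operators $X$, $E$, and
$F=(1-\rho)(I-\rho X)^{-1}$ are contractions. For all $f$ and $r$, the equation
\begin{equation}
 \alpha_0u=\Gamma\big(f-(a-\alpha_0)u\big)+r
 \label{eq:ls}
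\end{equation}
has the unique solution $u=EF(\Gamma f+r)$. If $r=0$, then
$\|f-(a-\alpha_0)u\|\le\sqrt\kappa\,\|f\|$.
\end{proposition}

\begin{proof}
The spectral bounds give $\|Z\|\le\rho$, $\|I-2\Gamma\|\le1$, and $\|E\|\le1$.
Hence $\|X\|\le1$, and the Neumann series gives $\|F\|\le1$. Put
$w=(a+\alpha_0)u$. Then $(a-\alpha_0)u=Zw$ and $2\alpha_0u=(I-Z)w$, so
\eqref{eq:ls} is equivalent to $(I-\rho X)w=2(\Gamma f+r)$. Since
$2=(1+\alpha_0)(1-\rho)$, this says $w=(1+\alpha_0)F(\Gamma f+r)$, which is the
stated formula. For $r=0$ we obtain
$\|Zw\|\le\rho(1+\alpha_0)\|f\|=(\alpha_0-1)\|f\|$, and the last claim follows.
\end{proof}

We write $S(\Gamma,a)=EF\Gamma$. By uniqueness,
$S_\alpha=S(\Gamma_\nu,\alpha)$.

\subsection{Comparing Two Problems}

If one problem embeds in another with the same drag, only the reference
operators have to be compared.

\begin{lemma}[Comparison]
\label{lem:compare}
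Let $(\Gamma,a)$ and $(\Gamma',a')$ be admissible on $\cH$ and $\cH'$. Let
$J:\cH'\to\cH$ be a linear isometry with $aJ=Ja'$. Then
\[
 \|S(\Gamma,a)J-JS(\Gamma',a')\|\le\sqrt\kappa\,\|\Gamma J-J\Gamma'\|.
\]
\end{lemma}

\begin{proof}
Let $u'=S(\Gamma',a')f'$ and $q=f'-(a'-\alpha_0)u'$. Then $Ju'$ solves
\eqref{eq:ls} with $f=Jf'$ and $r=(J\Gamma'-\Gamma J)q$. By \Cref{prop:cayley},
$Ju'-S(\Gamma,a)Jf'=EFr$, where $\|EF\|\le1$ and $\|q\|\le\sqrt\kappa\|f'\|$.
\end{proof}

\subsection{Discretization Error}

Let $N\ge2^n$ be a power of two. Let $\cH_N$ consist of the
$\mathbb C^d$-valued functions on the $N^d$ cell centers, with normalized
counting measure. Write $f_N$ and $\alpha_N$ for the samples of $f$ and
$\alpha$. The operator $\Gamma_N$ multiplies the discrete Fourier mode
$k\in\{-N/2,\ldots,N/2-1\}^d$ by $\Gamma_\nu(k)$.

\begin{lemma}[Grid error for discontinuous drag]
\label{lem:grid}
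For every input of \Cref{sec:prelim}, the vector
$u_N=S(\Gamma_N,\alpha_N)f_N$ satisfies
\[
 \big|\,\|S_\alpha f\|^2-\|u_N\|^2\big|
 \le\frac2N\left(\frac{\kappa^{3/4}}{\sqrt\nu}+\sqrt d\,2^n\right).
\]
\end{lemma}

\begin{proof}
Let $J$ extend a grid function by constants on the cells. It is an isometry, and
$\alpha J=J\alpha_N$. Let $\chi_k(x)=e^{ik\cdot x}$, and let $\bar\chi_k$ be the
extension of its samples. The offset from the cell center is uniform on
$[-\pi/N,\pi/N]^d$, so
\[
 \|\bar\chi_k-\chi_k\|\le\frac{\pi|k|}{\sqrt3N}\le\frac{2|k|}N.
\]
The Fourier series of $\bar\chi_k$ is supported on $k+N\mathbb Z^d$. Every $k'$
in this class has $|k'|\ge|k|$. Thus $\Gamma_\nu(k')$ and $\Gamma_\nu(k)$ both
lie between $0$ and $\alpha_0(\nu|k|^2+\alpha_0)^{-1}I$, and this scalar bounds
the norm of their difference. For a unit vector $\xi\in\mathbb C^d$, the
operator $\Gamma_\nu J-J\Gamma_N$ sends the discrete mode $\chi_k\xi$ to
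$(\Gamma_\nu-\Gamma_\nu(k))(\bar\chi_k-\chi_k)\xi$. Its norm is at most
\[
 \frac{\alpha_0}{\nu|k|^2+\alpha_0}\cdot\frac{2|k|}N
 \le\frac1N\sqrt{\frac{\alpha_0}\nu}.
\]
Different classes are orthogonal, so the same number bounds
$\|\Gamma_\nu J-J\Gamma_N\|$. Orthogonality also gives
$\|f-Jf_N\|\le\sqrt d\,2^n/N$ and $\|f_N\|=\|f\|$. By \Cref{lem:compare},
$\|S_\alpha f-Ju_N\|\le(\kappa^{3/4}\nu^{-1/2}+\sqrt d\,2^n)/N$. Both fields have
norm at most one, which proves the claim.
\end{proof}

\section{A Query-Optimal Quantum Estimator}
\label{sec:quantum}

We now implement the three factors of $EF\Gamma_N$. All operations are
controlled by the scenario register.

\subsection{Encoding the Elementary Factors}
\label{sec:factors}

The operators $Z/\rho$ and $E$ are real and diagonal in position space. Each is
encoded by querying the drag, rotating an ancilla, and undoing the query.

For the constraint we use a reflection. Given $k\ne0$, let $B_k$ be a unitary on
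the component register with $B_k|0\rangle=k/|k|$. Let $R_k$ be a one-qubit
rotation with $\langle0|R_k|0\rangle^2=\alpha_0/(\nu|k|^2+\alpha_0)$. For $k=0$
take $B_0=I$ and $\langle0|R_0|0\rangle=0$. The unitary
\[
 (R_k\otimes B_k)\Big[I-2|0\rangle\langle0|\otimes\big(I-|0\rangle\langle0|\big)\Big](R_k\otimes B_k)^*
\]
block-encodes $I-2\Gamma_\nu(k)$. Conjugation by the quantum Fourier transform
gives $I-2\Gamma_N$. A product then encodes $X$, and the average of $I$ and
$-(I-2\Gamma_N)$ encodes $\Gamma_N$.

\subsection{Summing the Series by Feedback}

Truncating the series for $F$ would cost a factor $\log(1/\epsilon)$. We instead
feed part of a unitary's output back into its input. Let $U$ block-encode $X$,
add one qubit, and define
\[
 V=\big(|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes U\big)
 \left(\begin{pmatrix}-\rho&\sigma\\ \sigma&\rho\end{pmatrix}\otimes I\right),
 \qquad \sigma=\sqrt{1-\rho^2}.
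\]
A vector is \emph{private} if the new qubit and the ancillas of $U$ are in the
state $|1,0\rangle$. It is \emph{public} if it is orthogonal to all private
vectors. In the terminology of~\cite{bjy}, $V$ is a transducer.

\begin{lemma}[Feedback form of the inverse]
\label{lem:feedback}
There is a unitary $V^\circ$ on the public space such that every public $\xi$
has a private $v$ with
\[
 V(\xi+v)=V^\circ\xi+v,\qquad \|v\|^2\le\sqrt\kappa\,\|\xi\|^2.
\]
Moreover, $F=\big(I+\rho\langle0,0|V^\circ|0,0\rangle\big)/(1+\rho)$.
\end{lemma}

\begin{proof}
The private-to-private block of $V$ is $Q=\rho X$. Let $C$ be its
public-to-private block, and put $R=(I-Q)^{-1}$. The private component is
unchanged exactly when $v=RC\xi$. The public output is then linear in $\xi$ and
has norm $\|\xi\|$. This defines $V^\circ$.

Unitarity gives $CC^*=I-QQ^*$, and $RQ=R-I$. Hence
\[
 (RC)(RC)^*=R+R^*-I=I+\sum_{j\ge1}\big(Q^j+Q^{*j}\big),
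\]
whose norm is at most $(1+\rho)/(1-\rho)=\sqrt\kappa$.

For $\xi=|0,0\rangle y$ and $v=|1,0\rangle v'$, the fixed-point equation reads
$v'=X(\sigma y+\rho v')$. The $|0,0\rangle$ output is
$-\rho y+\sigma v'=(X-\rho I)(I-\rho X)^{-1}y$. The last claim follows from
$I+\rho(X-\rho I)(I-\rho X)^{-1}=(1-\rho^2)(I-\rho X)^{-1}$.
\end{proof}

\subsection{End-to-End Complexity}

One controlled call to $V^\circ$ encodes $F$ exactly. Amplitude estimation needs
$\cO(1/\epsilon)$ such calls, and the bound on $v$ lets us simulate all of them
together at an average cost of $\cO(\sqrt\kappa)$ calls to $V$.

\begin{theorem}[Quantum upper bound]
\label{thm:upper}
Let $d\ge2$, $\nu>0$, $\kappa\ge2$, and $0<\epsilon<1$. For every input of
\Cref{sec:prelim}, a quantum algorithm estimates the continuum quantity
$\bar\cE$ within $\epsilon$ with probability at least $2/3$. It makes
$\cO(\sqrt\kappa/\epsilon)$ calls to $O_\alpha$ and $O_f$, with an absolute
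implied constant, and uses
\[
 \frac{\sqrt\kappa}{\epsilon}\,\poly\big(d,n,b_{\rm in},\log M,\log(1/\epsilon)\big)
\]
additional Clifford$+T$ gates.
\end{theorem}

The simulation and the error accounting are in Appendix~\ref{app:circuit}.

\section{Flow Through Hierarchical Laminates}
\label{sec:laminate}

For the lower bounds we need materials whose energy can be calculated. We obtain
them by assigning one length scale to each level of a binary tree.

\subsection{Series--Parallel Trees}

Label each level $j=1,\ldots,D$ of a complete binary tree as \emph{series} or
\emph{parallel}. Let $a:\{0,1\}^D\to[1,\kappa]$ give the leaf values, and let
$\EE_j$ denote averaging over the address bits $z_{j+1},\ldots,z_D$. Starting
from $a_D=a$, define the effective drags
\[
 a_{j-1}=\begin{cases}\EE_{j-1}a_j,&j\text{ series},\\[2pt]
 \big(\EE_{j-1}a_j^{-1}\big)^{-1},&j\text{ parallel}.\end{cases}
\]
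Write $\operatorname{eff}(a)=a_0$. The \emph{tree energy} is
\begin{equation}
 \cE_*(a)=-\frac{d}{dt}\Big|_{t=0}\frac1{\operatorname{eff}(a+t)}.
 \label{eq:tree-energy}
\end{equation}

To turn the tree into a material, fix an integer $g\ge2$. Let $z_j(x)$ be binary
digit number $(j+1)g$ of $x_1/2\pi$ if level $j$ is series, and of $x_2/2\pi$ if
it is parallel. Set
\begin{equation}
 \alpha(x)=a\big(z_1(x),\ldots,z_D(x)\big).
 \label{eq:laminate}
\end{equation}
Series layers lie across the forcing $f_\star$, and parallel layers lie along
it. One query to $\alpha$ can be answered by one query to a leaf.

\begin{proposition}[Energy of a laminate]
\label{prop:laminate}
Let $d\ge2$, $D\ge1$, $(D+1)g\le n$, and $0<\nu\le8^{-n}$. Then
\eqref{eq:laminate} is constant on the voxels, and
\[
 \big|\,\|S_\alpha f_\star\|^2-\cE_*(a)\big|\le12\sqrt{\kappa D}\;2^{-g/2}.
\]
\end{proposition}

The reason is that $P$ nearly preserves a fine oscillation across streamlines
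and nearly removes one along them. \Cref{lem:compare} then transfers the tree
solution to the continuum. Since the error grows only as $\sqrt D$, each level
needs only logarithmically many digits. The proof is in
Appendix~\ref{app:laminate}.

\subsection{Optimality of the Quantum Estimator}

A tree with only series levels already shows that the query count in
\Cref{thm:upper} cannot be lowered.

\begin{theorem}[Quantum lower bound]
\label{thm:qlower}
There is an absolute constant $C$ with the following property. If $\kappa\ge2$,
$\epsilon\le1/36$, $n\ge C\log^2(\kappa/\epsilon)$, and $\nu\le8^{-n}$, then
estimating $\|S_\alpha f_\star\|^2$ within $\epsilon$ with probability $2/3$
takes $\Omega(\sqrt\kappa/\epsilon)$ quantum queries.
\end{theorem}

\begin{proof}
Take $D=\lceil\log_2(\kappa/\epsilon)\rceil$ series levels and
$g=\lceil\log_2(576\kappa D/\epsilon^2)\rceil$. For large $C$,
\Cref{prop:laminate} applies with error at most $\epsilon/2$. Put $\Lambda=2^D$
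and $m=\Lambda/(\kappa-1)\ge1/\epsilon$. If $t$ leaves equal $\kappa$ and the
others equal $1$, then $\cE_*=(1+t/m)^{-2}$.

Choose $t_0=\lfloor m/4\rfloor$ and $t_1=t_0+\lceil8\epsilon m\rceil$. Then
$t_0\ge m/5$, $t_1-t_0\le9\epsilon m$, and $t_1\le m/2\le\Lambda/2$. The two tree
energies differ by at least $2(3/2)^{-3}\cdot8\epsilon>4\epsilon$, so the
estimate distinguishes the two weights. The counting bound gives
$\Omega(\sqrt{m\Lambda}/(\epsilon m))=\Omega(\sqrt\kappa/\epsilon)$ queries.
\end{proof}

\section{A Lower Bound for All Classical Algorithms}
\label{sec:classical}

We construct a block that computes a harmonic or an arithmetic mean according to
a hidden bit. We show first that this bit affects the energy after repeated
nesting, and then that classical queries rarely reveal it.

\subsection{The Random-Walk Block}

Let $\tau\ge2$ be a power of two, and put $W=\tau^2$ and $h=4W^2$. A block has
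$h$ pairs of levels, each a parallel level followed by a series level. Below
them are $\log_2W$ series levels. Its depth is $2h+\log_2W\le9\tau^4$.

A leaf address is a pair $(v,y)$, where $v=(c_1,\ldots,c_h)$ and
$y\in\{1,\ldots,W\}$. Here $c_i=(c_i(0),c_i(1))\in\{0,1\}^2$ lists the parallel
and series bits of pair $i$. A block is specified by:
\begin{enumerate}[label=(\arabic*),leftmargin=2.2em]
\item a type $b\in\{0,1\}$;
\item a sign $\sigma_w\in\{\pm1\}$ for every prefix $w=(c_1,\ldots,c_i)$ with
$0\le i<h$;
\item for every $v$, a bijection $\pi_v$ from $\{1,\ldots,W\}$ to the $W$ odd
integers between $-W$ and $W$, which we call thresholds.
\end{enumerate}
The leaf $(v,y)$ carries the bit
\begin{equation}
 \mathbf 1\big[Y^b(v)+\pi_v(y)>0\big],\qquad
 Y^b(v)=\sum_{i=1}^h\sigma_{(c_1,\ldots,c_{i-1})}(-1)^{c_i(b)}.
 \label{eq:block}
\end{equation}
Thus the walk moves at parallel levels in type $0$ and at series levels in type
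$1$. In a \emph{random block} of a given type, all signs and bijections are
independent and uniform.

For an even integer $j$, let $m(j)$ be the fraction of thresholds $\pi$ with
$j+\pi>0$. Write $m=m(Y)$, where $Y$ is a sum of $h$ independent uniform signs.

\begin{lemma}[Effective drag of a block]
\label{lem:block}
Give drag $A>0$ to the leaves with bit $0$ and drag $B>0$ to those with bit $1$.
Put $\varphi=(1-m)A+mB$. For all signs and bijections, the effective drag of the
block is
\[
 A'=\big(\EE\varphi^{-1}\big)^{-1}\ \text{ in type }0,\qquad
 B'=\EE\varphi\ \text{ in type }1.
\]
Also $\Pr[m=0]=\Pr[m=1]\ge1/4$.
\end{lemma}

\begin{proof}
The bottom levels are series, so node $v$ has effective drag
$(1-m(j))A+m(j)B$ with $j=Y^b(v)$. We induct upward. Suppose that after $i$ pairs
the effective drag is a function $\varphi_i$ of the partial sum alone. Consider
a node after $i-1$ pairs with partial sum $j$.

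In type $1$, the series level below it forms the arithmetic mean of
$\varphi_i(j+1)$ and $\varphi_i(j-1)$. The parallel level then combines two equal
numbers. In type $0$, the series level combines equal numbers, and the parallel
level forms the harmonic mean of $\varphi_i(j\pm1)$. Neither result depends on
the sign at the node. Iterating gives the two formulas.

We have $m=1$ for $Y\ge W$ and $m=0$ for $Y\le-W$. Fewer than $W$ even integers
lie strictly between, and each has probability at most
$\binom h{h/2}2^{-h}\le h^{-1/2}=1/(2W)$. Symmetry completes the proof.
\end{proof}

\subsection{The Energy Gap After Nesting}

Let $\cD_0^b$ be the single bit $b$. To sample $\cD_{j+1}^b$, sample $\cD_j^b$
and replace each leaf by an independent random block whose type is the bit of
that leaf. In a sample of $\cD_L^b$, assign drag $1$ to bit $0$ and drag $\kappa$
to bit $1$.

By \Cref{lem:block}, the effective drag of a sample of $\cD_j^0$ or $\cD_j^1$ is
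a fixed number $A_j$ or $B_j$, respectively. These numbers satisfy
$(A_{j+1},B_{j+1})=(A_j',B_j')$. The same holds when $t$ is added to every leaf,
so that $(A_0,B_0)=(1+t,\kappa+t)$. Hence the tree energy of a sample of
$\cD_L^b$ is a fixed number $\cE_*^b$.

\begin{lemma}[Energy gap]
\label{lem:gap}
Let $\gamma_j=B_j/A_j-1$ at $t=0$. Then
\[
 \gamma_{j+1}\ge\frac{\min\{\gamma_j,\gamma_j^2\}}{32},\qquad
 \cE_*^0-\cE_*^1\ge\frac{\gamma_L}{\kappa^2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1 (effective drag).}
The inequality between the means gives $1\le A_j\le B_j\le\kappa$. Let
$\varphi=(1-m)A_j+mB_j$, and let $\tilde\varphi$ be an independent copy. The pair
$(\varphi,\tilde\varphi)$ equals each of $(A_j,B_j)$ and $(B_j,A_j)$ with
probability at least $1/16$. Therefore
\[
 \gamma_{j+1}=\EE\varphi\,\EE\varphi^{-1}-1
 =\frac12\EE\frac{(\varphi-\tilde\varphi)^2}{\varphi\tilde\varphi}
 \ge\frac{\gamma_j^2}{16(1+\gamma_j)}
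 \ge\frac{\min\{\gamma_j,\gamma_j^2\}}{32}.
\]

\emph{Step 2 (derivatives).}
A dot denotes $d/dt$ at $t=0$. Put $p_j=\dot A_j/A_j$ and $q_j=\dot B_j/B_j$. We
claim that $p_j\ge q_j\ge1/\kappa$. This holds for $j=0$. Assume it for $j$, and
set
\[
 \ell=\dot\varphi/\varphi=(1-\theta)p_j+\theta q_j,\qquad
 \theta=mB_j/\varphi\in[0,1].
\]
Both $\varphi$ and $\theta$ are nondecreasing in $m$. Thus $\ell$ is
nonincreasing in $m$, and $\ell\ge q_j$. Chebyshev's association inequality,
applied twice, gives
\[
 p_{j+1}=\frac{\EE[\ell\varphi^{-1}]}{\EE\varphi^{-1}}
 \ \ge\ \EE\ell\ \ge\
 \frac{\EE[\ell\varphi]}{\EE\varphi}=q_{j+1}\ \ge\ q_j.
\]

\emph{Step 3 (energy).}
By \eqref{eq:tree-energy},
\[
 \cE_*^0-\cE_*^1=\frac{p_L}{A_L}-\frac{q_L}{B_L}
 \ge\frac{q_L}{B_L}\gamma_L\ge\frac{\gamma_L}{\kappa^2}.\qedhere
\]
\end{proof}

\subsection{Hiding the Type}

We next answer queries to a random block while postponing the choice of its
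type. The two possible walks stay close on the queried addresses, so a fresh
threshold seldom falls between them.

\begin{lemma}[Classical indistinguishability]
\label{lem:hide}
Suppose a randomized adaptive algorithm makes at most $Q$ leaf queries. Its
output laws on $\cD_L^0$ and $\cD_L^1$ differ by at most $(2/\tau)^LQ$ in total
variation.
\end{lemma}

\begin{proof}
We convert an algorithm for $j+1$ nestings into a simulator whose input has $j$
nestings. Each input bit of the simulator is the type of one bottom block. We
may assume that no query is repeated.

\emph{Step 1 (sampling on demand).}
When a query first passes through a prefix $w$ of a block, record the child
$c_w\in\{0,1\}^2$ that it enters and draw a fresh uniform sign $\zeta_w$. Define
a candidate sign for each type by
\[
 \sigma_w^b=\zeta_w(-1)^{c_w(b)}.
\]
For the queried leaf $(v,y)$, then draw $\pi_v(y)$ uniformly from the thresholds
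not yet used at $v$. Evaluate \eqref{eq:block} for both types, using the signs
$\sigma^b$ for type $b$. If the answers agree, return that answer. Otherwise read
the type of the block, unless it is already known, and return its answer.

For the true type $b$, the child $c_w$ is determined before $\zeta_w$ is drawn.
Hence $\sigma^b_w$ is uniform and independent of the past. The returned answers
therefore have exactly the law given by independent random blocks of the true
types.

\emph{Step 2 (probability of a conflict).}
Consider query number $t$ to one block, at the leaf $(v,y)$. Let
$w=(c_1,\ldots,c_{i-1})$. If $c_i=c_w$, then term $i$ equals $\zeta_w$ in both
$Y^0(v)$ and $Y^1(v)$. If $c_i\ne c_w$, some earlier query to the block has
longest common prefix $w$ with $v$. Different values of $i$ give different
earlier queries. At most $t-1$ terms therefore differ, and
\[
 |Y^0(v)-Y^1(v)|\le2(t-1).
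\]
Both sums are even, so at most $t-1$ odd thresholds give different answers. At
least $W-t+1$ thresholds are unused. For $t\le\tau$, the probability of a
conflict, conditional on the past and on the signs, is at most
\[
 \frac{\tau-1}{\tau^2-\tau+1}\le\frac1\tau.
\]

\emph{Step 3 (number of types read).}
Let $\bar Q$ be the expected number of queries of the simulated algorithm. A type
is read only if its block has a conflict in its first $\tau$ queries or receives
more than $\tau$ queries. By Step~2, the expected number of blocks of the first
kind is at most $\bar Q/\tau$. By counting queries, the same holds for the second
kind. The simulator thus makes at most $2\bar Q/\tau$ queries in expectation.

\emph{Step 4 (iteration).}
Applying this conversion $L$ times gives an algorithm whose input is the single
bit $b$. Its output law is that of the original algorithm on $\cD_L^b$, and it
reads $b$ with probability at most $(2/\tau)^LQ$. With the same random choices,
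its runs on $b=0$ and $b=1$ coincide unless it reads the bit.
\end{proof}

\subsection{The Separation}

Each nesting multiplies the classical cost by at least $\tau/2$. By
\Cref{lem:gap}, it costs a constant factor in the gap while the gap is large and
roughly squares the gap afterwards. This determines how often we can nest.

\begin{theorem}[Classical lower bound]
\label{thm:classical}
Let $d\ge2$, $\kappa\ge2$, and $0<\epsilon\le2^{-7}\kappa^{-2}$. Put
\[
 L=\big\lfloor\log_{32}(\kappa-1)\big\rfloor
 +\Big\lfloor\log_2\log_{32}\frac8{\kappa^2\epsilon}\Big\rfloor,\qquad
 g=\Big\lceil\log_2\frac{576\,\kappa n}{\epsilon^2}\Big\rceil.
\]
Suppose $n\ge2560Lg$ and $0<\nu\le8^{-n}$. Consider any randomized classical
algorithm that estimates $\|S_\alpha f_\star\|^2$ within $\epsilon$, with
probability at least $2/3$, for every voxel field with values in $\{1,\kappa\}$.
Its worst-case number of queries satisfies
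\begin{equation}
 \boxed{\,Q_C\ge\frac13\left(\frac n{2560Lg}\right)^{L/4}.}
 \label{eq:main}
\end{equation}
In this range $L\ge1$, $L=\Theta(\log\kappa+\log\log(1/\epsilon))$, and
$Lg=\cO(\log^2(n/\epsilon))$.
\end{theorem}

\begin{proof}
Call the two terms of $L$ by the names $L_1$ and $L_2$. Since
$8/(\kappa^2\epsilon)\ge32^2$, we have $L_2\ge1$. The stated orders follow from
$\log(1/\epsilon)=\log(1/(\kappa^2\epsilon))+2\log\kappa$.

The function $\min\{\gamma,\gamma^2\}/32$ is increasing, and $\gamma_0=\kappa-1$.
\Cref{lem:gap} therefore gives $\gamma_{L_1}\ge1$, and then
$\gamma_{L_1+i}\ge32^{1-2^i}$ by induction. By the choice of $L_2$,
$\gamma_L\ge4\kappa^2\epsilon$. Hence $\cE_*^0-\cE_*^1\ge4\epsilon$.

Let $\tau$ be the largest power of two with $10Lg\tau^4\le n$. Then $\tau\ge4$ and
$(\tau/2)^4>n/(2560Lg)$. The nested tree has depth $D\le9L\tau^4$, so
$(D+1)g\le n$. By \Cref{prop:laminate}, the material built from any sample of
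$\cD_L^b$ has energy within $12\sqrt{\kappa n}\,2^{-g/2}\le\epsilon/2$ of
$\cE_*^b$.

A successful estimate is thus within $3\epsilon/2$ of $\cE_*^b$. Comparing it
with $(\cE_*^0+\cE_*^1)/2$ recovers $b$ with probability at least $2/3$. The two
output laws differ by at least $1/3$, and \Cref{lem:hide} gives
$Q_C\ge\frac13(\tau/2)^L$.
\end{proof}

The quantum query count does not depend on $n$, and its gate count is polynomial
in $n$. In contrast, the exponent in \eqref{eq:main} is unbounded.

\begin{corollary}[Superpolynomial advantage]
\label{cor:separation}
Fix $d\ge2$, and take $M=1$, $f=f_\star$, and $\nu=8^{-n}$.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item \textbf{Fixed contrast.} Fix $\kappa\ge2$ and let
$n=\lceil\epsilon^{-1/\sqrt{\log\log(1/\epsilon)}}\rceil$. As $\epsilon\to0$, the
quantum algorithm uses $\cO(1/\epsilon)$ queries and $\epsilon^{-1-o(1)}$
additional gates. Every classical algorithm needs
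$\epsilon^{-\Omega(\sqrt{\log\log(1/\epsilon)})}$ queries.
\item \textbf{Growing contrast.} Let $\kappa=n$ and $\epsilon=2^{-7}n^{-2}$. The
quantum algorithm uses $\cO(n^{5/2})$ queries and $\poly(n)$ additional gates.
Every classical algorithm needs $n^{\Omega(\log n)}$ queries.
\item \textbf{Fixed contrast and accuracy.} For every $\kappa\ge2$ and $c>0$
there is an $\epsilon>0$ for which the quantum query count is $\cO(1)$ and the
classical query count is $\Omega(n^c)$ as $n\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $b_{\rm in}=\cO(n)$ and $Lg=n^{o(1)}$, and the two Fourier modes of
$f_\star$ are prepared with $\cO(n)$ gates. \Cref{thm:upper} gives the quantum
costs, and \eqref{eq:main} becomes $n^{(1-o(1))L/4}$. We have
$L=\Theta(\log\log(1/\epsilon))$ in (i) and $L=\Theta(\log n)$ in (ii). In (iii),
choose $\epsilon$ so that $L>4c$.
\end{proof}

The gate count in~\cite{sf} includes a small circuit that evaluates the drag.
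Under a standard assumption, our hard materials can be given such circuits.
Pseudorandom geometry oracles were also considered by Barthe~\cite{barthe}.

\begin{corollary}[Compactly generated drag]
\label{cor:prf}
Assume that one-way functions secure against polynomial-size classical circuits
exist. For the parameters of \Cref{cor:separation}(ii), there is an efficiently
samplable family of drag circuits of size $\poly(n)$ with two properties. The
quantum algorithm uses $\poly(n)$ gates in total. No polynomial-time classical
algorithm that uses the circuit as a black box succeeds with probability $2/3$
for all large $n$.
\end{corollary}

\begin{proof}
The assumption gives pseudorandom functions~\cite{hill,ggm}. Evaluating one voxel
follows one path through $L$ blocks and reads $h$ signs and one bijection in each.
Choose $b$ uniformly, and generate each sign and bijection from a pseudorandom
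function of its address. Use enough bits that uniform bits would give a bijection
within $2^{-n}$ of uniform. The resulting circuit has polynomial size, so
\Cref{thm:upper} gives the first property.

\Cref{lem:block} holds for all signs and bijections, so an energy estimate still
determines $b$. With a truly random function, \Cref{lem:hide} limits a
polynomial-query algorithm to guessing $b$ with probability $1/2+o(1)$. Success
probability $2/3$ would therefore distinguish the pseudorandom function from a
random one.
\end{proof}

\begin{remark}[Scope of the separation]
\Cref{thm:classical} allows unlimited computation between queries. It covers
multilevel sampling, adaptive meshes, reduced bases, and homogenization, provided
they learn the material through point values. It does not cover algorithms that
inspect a program for the drag.

The lower bounds concern small viscosity and very fine structure. Some such
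structure is necessary, because reading all $2^{dn}$ voxels takes
$\poly(1/\epsilon)$ queries when $n=\cO(\log(1/\epsilon))$. There is thus no
conflict with~\cite{mp}. We prove no lower bound at fixed viscosity, and the hard
fields have far more scales than a manufactured material.
\end{remark}

\section{Conclusion}

In the worst case over viscosity and resolution, the mean kinetic energy of
periodic Brinkman flow has quantum query complexity
$\Theta(\sqrt\kappa/\epsilon)$. Its classical query complexity has no bound in
terms of $\kappa$ and $\epsilon$ alone. On hierarchical laminates it is
superpolynomial in the quantum cost, with the additional quantum gates counted.
The advantage therefore does not depend on the choice of classical solver.

We do not know whether the exponent $\log\kappa+\log\log(1/\epsilon)$ is optimal,
or whether an exponential separation is possible in fixed dimension. Hardness for
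algorithms that see the drag circuit also remains open.

\appendix

\section{Proof of the Laminate Estimate}
\label{app:laminate}

This appendix proves \Cref{prop:laminate}. We solve the tree problem exactly,
embed it in the space of velocity fields, and compare the reference operators.

\begin{proof}[Proof of \Cref{prop:laminate}]
Only the first $(D+1)g\le n$ digits enter \eqref{eq:laminate}, so $\alpha$ is a
voxel field.

\emph{Step 1 (the tree problem).}
Let $\cH'=L^2(\{0,1\}^D)$ with uniform measure. The operators $\EE_0$ and
$\Delta_j=\EE_j-\EE_{j-1}$ are mutually orthogonal projectors with sum $I$. Define
\[
 \Pi=\EE_0+\sum_{j\text{ parallel}}\Delta_j,\qquad u'=S(\Pi,a)\mathbf 1.
\]
Equation \eqref{eq:ls} gives $u'\in\Ran\Pi$ and $\Pi(au')=\mathbf 1$. Thus
$u'=K_a^{-1}\mathbf 1$, where $K_a$ is the restriction of $\Pi a\Pi$ to $\Ran\Pi$.

Put $U_j=\EE_ju'$ and $G_j=\EE_j(au')$. Then $G_0=1$. At a series level
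$U_j=U_{j-1}$, and at a parallel level $G_j=G_{j-1}$. We claim that $G_j=a_jU_j$,
which is clear for $j=D$. If it holds for $j$, then
\[
 G_{j-1}=U_{j-1}\,\EE_{j-1}a_j\quad(j\text{ series}),\qquad
 U_{j-1}=G_{j-1}\,\EE_{j-1}a_j^{-1}\quad(j\text{ parallel}),
\]
so it holds for $j-1$. Hence
$\langle\mathbf 1,K_a^{-1}\mathbf 1\rangle=U_0=1/\operatorname{eff}(a)$. The
argument applies to any positive leaf values, and $K_{a+t}=K_a+tI$.
Differentiating in $t$ gives $\|u'\|^2=\cE_*(a)$.

\emph{Step 2 (the embedding).}
Divide the $x_2$ axis into $2^g$ equal intervals. Let $\bar f$ take the midpoint
value of $f_\star$ on each. Since $2^g\ge4$, discrete orthogonality shows that
$\bar f$ has mean zero and norm one. It points along $e_1$ and depends only on
$x_2$, so $P\bar f=\bar f$. Also $\|f_\star-\bar f\|\le\sqrt2\,\pi2^{-g}$.

Define $(J\phi)(x)=\phi(z(x))\bar f(x)$. The digits $z_j$ are uniform and
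independent of each other and of the first $g$ digits of $x_2/2\pi$. Therefore
$J$ is an isometry. By construction $\alpha J=Ja$.

\emph{Step 3 (the constraint).}
Fix $\phi$ and $j$, and put $H=2\pi2^{-jg}$ and $\delta=2^{-g}H$. We have
\[
 J\Delta_j\phi=c(x_1,x_2)\,r(x_i)\,e_1,
\]
where $i=1$ for a series level and $i=2$ for a parallel level. The function $c$ is
constant on the dyadic squares of side $H$, and $\|c\|=\|\Delta_j\phi\|$. The
function $r(t)=(-1)^{\lfloor t/\delta\rfloor}$ is a square wave. Define
\[
 \omega(t)=\int_0^tr(t')\,dt',\qquad
 \eta(t)=\min\{1,\operatorname{dist}(t,H\mathbb Z)/\delta\}.
\]
Then $0\le\omega\le\delta$ and $|\eta'|\le1/\delta$. Both functions vanish on
$H\mathbb Z$.

At a parallel level take $\psi=c\,\eta(x_1)\omega(x_2)$. It vanishes on the
boundary of every square, so it is periodic and Lipschitz. The field
\[
 (\partial_2\psi)e_1-(\partial_1\psi)e_2=c\,\eta r\,e_1-c\,\eta'\omega\,e_2
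\]
lies in $\Ran P$. At a series level take $\psi=c\,\omega(x_1)\eta(x_2)$. Then
\[
 \nabla\psi=c\,\eta r\,e_1+c\,\eta'\omega\,e_2
\]
lies in $\ker P$.

In both cases the displayed field equals $J\Delta_j\phi$ outside a fraction
$2\delta/H$ of each square. On that fraction the squared difference is at most
$2|c|^2$. It follows that
\[
 \|(PJ-J\Pi)\Delta_j\phi\|\le2\cdot2^{-g/2}\|\Delta_j\phi\|.
\]
The constant component contributes no error because $P\bar f=\bar f$. Summing
over $j$ and applying Cauchy--Schwarz gives $\|PJ-J\Pi\|\le2\sqrt D\,2^{-g/2}$.

\emph{Step 4 (viscosity).}
The field $v=J\phi$ is constant on voxels and depends only on $x_1,x_2$. Put
$\theta=\sqrt{\nu/\alpha_0}$ and
\[
 \mu(y)=\frac{\theta^2y^2}{1+\theta^2y^2}
 =\int_{\mathbb R}(1-\cos yt)\,\frac{e^{-|t|/\theta}}{2\theta}\,dt.
\]
The symbol of $P-\Gamma_\nu$ is $\mu(|k|)P(k)$. On the Fourier support of $v$ we
have $\mu(|k|)^2\le\mu(|k|)\le\mu(k_1)+\mu(k_2)$. Parseval's identity gives
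\[
 \|(P-\Gamma_\nu)v\|^2\le\sum_{i=1}^2\int_{\mathbb R}
 \frac12\|v(\cdot+te_i)-v\|^2\,\frac{e^{-|t|/\theta}}{2\theta}\,dt.
\]
Let $H_n=2\pi2^{-n}$ be the voxel width. A shift by $|t|\le H_n$ changes $v$ on a
fraction $|t|/H_n$ of each voxel, where it takes the neighboring value. Hence
$\|v(\cdot+te_i)-v\|^2\le4|t|H_n^{-1}\|v\|^2$, and this bound is trivial for larger
$|t|$. Since $g\le n/2$, we obtain
\[
 \|(P-\Gamma_\nu)J\|^2\le\frac{4\theta}{H_n}\le2^n\sqrt\nu\le2^{-n/2}\le2^{-g}.
\]

\emph{Step 5 (comparison).}
Steps 3 and 4 give $\|\Gamma_\nu J-J\Pi\|\le3\sqrt D\,2^{-g/2}$. Since
$J\mathbf 1=\bar f$, \Cref{lem:compare} yields
\[
 \|S_\alpha f_\star-Ju'\|\le\sqrt2\,\pi2^{-g}+3\sqrt{\kappa D}\,2^{-g/2}
 \le6\sqrt{\kappa D}\,2^{-g/2}.
\]
Both fields have norm at most one, so their squared norms differ by at most twice
this amount. Step~1 identifies $\|Ju'\|^2$ with $\cE_*(a)$.
\end{proof}

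\section{Circuit Construction and Resource Bounds}
\label{app:circuit}

This appendix proves \Cref{thm:upper}. Steps 2 and 3 follow the composition and
implementation arguments of~\cite{bjy}. We include them so that the gate count
can be checked directly.

\begin{proof}[Proof of \Cref{thm:upper}]
\emph{Step 1 (the ideal circuit).}
Let $N$ be the least power of two with
$N\ge4(\kappa^{3/4}\nu^{-1/2}+\sqrt d\,2^n)/\epsilon$. Then
$\log N=\cO(n+b_{\rm in}+\log(d/\epsilon))$, and \Cref{lem:grid} bounds the grid
error by $\epsilon/2$.

The circuit $\cA$ prepares the uniform superposition of scenarios and calls $O_f$.
It sign-extends the wavenumbers, applies the phase $e^{i\pi\sum_jk_j/N}$ that
accounts for cell centers, and transforms to position space. This prepares the
vectors $f_{s,N}$. It then applies block encodings of $\Gamma_N$, $F$, and $E$ on
separate ancillas. By \Cref{lem:feedback}, the encoding of $F$ is a convex
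combination that uses one controlled call to $V^\circ$. All ancillas and flags are
zero with probability $M^{-1}\sum_s\|u_{s,N}\|^2$.

Amplitude estimation with $\cO(1/\epsilon)$ iterations estimates this probability
within $\epsilon/2$, with success probability at least $8/\pi^2$. Apply iteration
$j$ when the phase register is at least $j$. Before the final Fourier transform,
the ideal computation then has the form
\[
 \xi_{t+1}=G_tV_t^\circ\xi_t,\qquad t=0,\ldots,T-1,\qquad T=\cO(1/\epsilon).
\]
Here $V_t^\circ$ is a controlled $V^\circ$ or its inverse. Each $G_t$ consists of
$\cO(1)$ circuits from a fixed finite list, with controls computed from $t$ and
the phase register. It acts on the ancillas of $V$ only through reflections that
are diagonal in the computational basis. It therefore preserves the public and
private spaces. The initial state $\xi_0$ is public and takes $\cO(1)$ queries to
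prepare.

\emph{Step 2 (one unitary for the whole computation).}
Let $V_t$ be the corresponding controlled $V$ or $V^*$. By \Cref{lem:feedback},
there are private vectors $v_t$ with
\[
 V_t(\xi_t+v_t)=V_t^\circ\xi_t+v_t,\qquad \|v_t\|^2\le\sqrt\kappa.
\]
For an inverse call this uses $V^*(V^\circ\xi+v)=\xi+v$. Where a control is off,
the private vector is zero.

Add a clock modulo $T$. Define a unitary $\mathcal S$ that, at clock value $t$,
applies $V_t$. On the public space it then applies $G_t$ and increments the clock.
Put
\[
 c=\sum_{t=1}^{T-1}|t\rangle\xi_t+\sum_{t=0}^{T-1}|t\rangle v_t.
\]
Direct substitution gives
\[
 \mathcal S\big(|0\rangle\xi_0+c\big)=|0\rangle\xi_T+c,\qquad
 \|c\|^2\le2T\sqrt\kappa.
\]
The vector $c$ is orthogonal to the subspace $\mathcal I$ of public vectors with
clock value zero.

\emph{Step 3 (removing the auxiliary vector).}
Add a counter modulo a power of two $K$, and prepare
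$K^{-1/2}\sum_i|i\rangle|0\rangle\xi_0$. Repeat the following round $K$ times.
Apply $\mathcal S$ where the counter is zero, and then increment the counter on
$\mathcal I$.

Suppose the initial vector also contained the term $K^{-1/2}|0\rangle c$. Each
round would leave that term unchanged, convert one copy of $\xi_0$ into $\xi_T$,
and move the next copy to counter value zero. The result would be
\[
 K^{-1/2}\sum_i|i\rangle|0\rangle\xi_T+K^{-1/2}|0\rangle c.
\]
The rounds are unitary. Without the extra term, the output is therefore within
$2\|c\|/\sqrt K$ of the first summand. Taking the least $K\ge3200T\sqrt\kappa$
makes this at most $1/20$. Each round uses $\cO(1)$ oracle calls, so the total is
$\cO(\sqrt\kappa/\epsilon)$.

\emph{Step 4 (gates).}
Pad the component register to a power of two, and pad $k$ with zeros. The extra
components decouple and carry no forcing. To build $B_k$, apply $d-1$ successive
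Givens rotations between adjacent components, with angles
\[
 \arccos\frac{|k_j|}{(k_j^2+\cdots+k_d^2)^{1/2}},\qquad j=1,\ldots,d-1,
\]
and then apply the signs of the $k_j$. An angle is set to zero when its
denominator vanishes.

Every register-dependent angle in \Cref{sec:factors} is now the arccosine of an
explicit expression in arithmetic operations and square roots. The arccosine is
H\"older continuous with exponent $1/2$. Hence $2p+\cO(1)$ bits of its argument
determine the angle to $p$ bits, and the angle is computable in time polynomial
in $p$ and the register widths. We compute it reversibly, apply one controlled
rotation per bit, and uncompute it.

The rest of a round consists of Fourier transforms, fixed rotations, comparisons,
and increments. We approximate all rotations over Clifford$+T$~\cite{rs} so that
the whole circuit has error at most $1/20$. This requires
$\cO(\log(Kd\log N))$ bits of precision and gives the stated gate count.

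The final state is within $1/10$ of the ideal one. The success probability is
therefore at least $8/\pi^2-1/10>2/3$, and on success the total error is at most
$\epsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{sf}
S.~Savadatti, F.~Franchetti,
A constraint-preserving preconditioned quantum solver for heterogeneous Brinkman
flow, arXiv:2611.31402 (2026).

\bibitem{brinkman}
H.~C. Brinkman,
A calculation of the viscous force exerted by a flowing fluid on a dense swarm of
particles, Appl. Sci. Res. A 1 (1949) 27--34.

\bibitem{childs}
A.~M. Childs, L.~Johnston, B.~Kiedrowski, M.~Vempati, J.~Yu,
Quantum algorithms for heterogeneous PDEs: the neutron diffusion eigenvalue
problem, arXiv:2604.05098 (2026).

\bibitem{mp}
A.~Montanaro, S.~Pallister,
Quantum algorithms and the finite element method,
Phys. Rev. A 93 (2016) 032324.

\bibitem{dp}
M.~Deiml, D.~Peterseim,
Quantum realization of the finite element method,
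Math. Comp. 95 (2026) 2637--2668.

\bibitem{suresh}
K.~Suresh,
Mesh-independent preconditioning of quantum linear solvers for the periodic
two-phase Poisson problem, arXiv:2610.41690 (2026).

\bibitem{loc}
B.~Liu, M.~Ortiz, F.~Cirak,
Towards quantum computational mechanics, arXiv:2312.03791 (2023).

\bibitem{bdp}
L.~Balazi, M.~Deiml, D.~Peterseim,
Quantum enhanced numerical homogenization, arXiv:2603.28521 (2026).

\bibitem{lax}
H.~Lyu, D.~An, Y.~Xu,
An efficient end-to-end quantum algorithm for the steady Stokes equations,
arXiv:2612.27899 (2026).

\bibitem{heinrich}
S.~Heinrich,
The quantum query complexity of elliptic PDE,
J. Complexity 22 (2006) 691--725.

\bibitem{ns}
Quantum query advantage for nonlinearly generated Navier--Stokes modes via
dissipation-weighted Carleman linearization, arXiv:2612.34366 (2026).

\bibitem{zkh}
B.~Zhan, S.~Kimmel, A.~Hassidim,
Super-polynomial quantum speed-ups for Boolean evaluation trees with hidden
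structure, in: Proc. ITCS 2012; arXiv:1101.0796.

\bibitem{jk}
S.~Jeffery, S.~Kimmel,
Quantum algorithms for graph connectivity and formula evaluation,
Quantum 1 (2017) 26.

\bibitem{bk}
S.~Ben-David, R.~Kothari,
Randomized query complexity of sabotaged and composed functions,
in: Proc. ICALP 2016.

\bibitem{glss}
D.~Gavinsky, T.~Lee, M.~Santha, S.~Sanyal,
A composition theorem for randomized query complexity via max conflict
complexity, in: Proc. ICALP 2019; arXiv:1811.10752.

\bibitem{em}
D.~J. Eyre, G.~W. Milton,
A fast numerical scheme for computing the response of composites using grid
refinement, Eur. Phys. J. Appl. Phys. 6 (1999) 41--47.

\bibitem{milton}
G.~W. Milton,
The Theory of Composites, Cambridge University Press, 2002.

\bibitem{bourgain}
J.~Bourgain,
Some remarks on Banach spaces in which martingale difference sequences are
unconditional, Ark. Mat. 21 (1983) 163--168.

\bibitem{gms}
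S.~Geiss, S.~Montgomery-Smith, E.~Saksman,
On singular integral and martingale transforms,
Trans. Amer. Math. Soc. 362 (2010) 553--575.

\bibitem{bjy}
A.~Belovs, S.~Jeffery, D.~Yolcu,
Taming quantum time complexity, Quantum 8 (2024) 1444.

\bibitem{arz}
S.~Apers, J.~Roland, Y.~Zhang,
Elfs, transducers and quantum walks, arXiv:2605.30013 (2026).

\bibitem{gjl}
M.~Gao, Z.~Ji, C.~Liu,
Simultaneously query-optimal quantum linear-system algorithm,
arXiv:2609.33686 (2026).

\bibitem{gslw}
A.~Gily\'en, Y.~Su, G.~H. Low, N.~Wiebe,
Quantum singular value transformation and beyond: exponential improvements for
quantum matrix arithmetics, in: Proc. STOC 2019, pp. 193--204.

\bibitem{bhmt}
G.~Brassard, P.~H\o yer, M.~Mosca, A.~Tapp,
Quantum amplitude amplification and estimation,
Contemp. Math. 305 (2002) 53--74.

\bibitem{nw}
A.~Nayak, F.~Wu,
The quantum query complexity of approximating the median and related statistics,
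in: Proc. STOC 1999, pp. 384--393.

\bibitem{barthe}
A.~Barthe,
How to make quantum cheese: efficient geometry oracles for exponentially many
pseudorandom microstructures, arXiv:2606.00222 (2026).

\bibitem{hill}
J.~H\aa stad, R.~Impagliazzo, L.~A. Levin, M.~Luby,
A pseudorandom generator from any one-way function,
SIAM J. Comput. 28 (1999) 1364--1396.

\bibitem{ggm}
O.~Goldreich, S.~Goldwasser, S.~Micali,
How to construct random functions, J. ACM 33 (1986) 792--807.

\bibitem{rs}
N.~J. Ross, P.~Selinger,
Optimal ancilla-free Clifford+$T$ approximation of $z$-rotations,
Quantum Inf. Comput. 16 (2016) 901--953.

\end{thebibliography}
\end{document}
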